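\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Functorially finite subcategories and the transfinite radical]{Functorially finite subcategories, Krull--Gabriel dimension, and the transfinite radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60 (primary), 16G20, 18A25 (secondary)}
\keywords{Krull--Gabriel dimension, transfinite radical, functorially finite subcategory, string module}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\KG}{KGdim}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\modl}{mod}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\clS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
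\newtheorem*{ques}{Questions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{abstract}
We construct a functorially finite subcategory of modules over a four-dimensional tame algebra whose transfinite radical is zero although its Krull--Gabriel dimension is undefined. Variants of the construction have arbitrarily large countable Krull--Gabriel dimension or stable rank, or are non-domestic with zero transfinite radical. This answers, for functorially finite subcategories, four questions about these invariants. We do not settle the original questions, which concern whole module categories.
\end{abstract}
\maketitle

\section*{Introduction}

There are three standard ways to measure how far a category of finite dimensional modules is from having finite type:
\begin{enumerate}
\item the Krull--Gabriel dimension of its finitely presented functors;
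\item the transfinite powers of its radical;
\item the number of its one-parameter families of indecomposables.
\end{enumerate}

For the category of all modules over a finite dimensional algebra, these are expected to be closely linked. Krause proved that the transfinite radical vanishes whenever the Krull--Gabriel dimension is an ordinal \cite[Corollary 8.14]{K2}. To our knowledge the converse is open. Prest conjectured that the dimension is finite exactly for domestic algebras, and Schr\"oer conjectured a formula for it in terms of the nilpotency of the radical; see \cite{S2,LPP}.

The evidence comes largely from special biserial algebras. For these, Schr\"oer showed that the transfinite radical vanishes exactly in the domestic case \cite{S1}. Laking, Prest and Puninski proved that domestic string algebras have finite Krull--Gabriel dimension \cite{LPP}. Srivastava, Sinha and Kuber showed that the powers of the radical of a special biserial algebra stabilize before $\omega^2$, and they expect the bound $\omega^\omega$ for arbitrary algebras \cite{SSK}.

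All three measures make sense for the functorially finite subcategories of Auslander and Smal\o{} \cite{AS1,AS2}. Such subcategories have abelian functor categories, Auslander--Reiten duality, and sink and source maps. We show that the expected links break down in this generality, already over the Gelfand--Ponomarev algebra $k[x,y]/(xy,x^2,y^3)$.

Our main example has $\rad^{\omega\cdot8}=0$ and a single one-parameter family, but its Krull--Gabriel dimension is undefined (Theorem~\ref{thm:main}). The same construction gives infinite ordinals as Krull--Gabriel dimensions. A modification produces stable ranks beyond any given countable ordinal (Theorem~\ref{thm:rank}). Finally, we give a non-domestic example with vanishing transfinite radical (Theorem~\ref{thm:nondom}).

These results fall short of deciding the questions for whole module categories. What they show is that a positive answer has to use more than the properties shared by all functorially finite subcategories. For whole module categories we obtain only a restriction on possible counterexamples to the converse of Krause's theorem (Proposition~\ref{prop:few}).

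The examples rest on a familiar fact about ordered sets: a binary tree contains no dense chain, while its lattice of finitely generated down-sets does. The work is to realize this inside a functorially finite subcategory. We do so with strings that grow at both ends, so that a choice which raises one end lowers the other. The homomorphisms are computed with the results of Crawley-Boevey \cite{CB} and Krause \cite{K1}.

\section{Preliminaries}

Let $k$ be an algebraically closed field. All categories of modules consist of finite dimensional modules. The letters $\C,\D$ denote skeletally small, $\Hom$-finite Krull--Schmidt $k$-categories. Subcategories are full and closed under finite direct sums and summands. For $\D\subseteq\C$, let $[\D]$ be the ideal of maps factoring through $\D$, and put $\C/\D=\C/[\D]$.

Following Prest \cite{P}, we extend the powers of the radical to all ordinals. For a limit ordinal $\lambda$ and $n\geq 1$, put
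\[
\rad_\C^\lambda=\bigcap_{\alpha<\lambda}\rad_\C^\alpha,
\qquad
\rad_\C^{\lambda+n}=(\rad_\C^\lambda)^{n+1}.
\]
The intersection $\rad_\C^*$ of all the powers is the \emph{transfinite radical}. It is an idempotent ideal. The least $\alpha$ with $\rad_\C^\alpha=\rad_\C^*$ is the \emph{stable rank} of $\C$. An additive functor preserving the radical preserves all its powers. This applies to inclusions of subcategories and to the functors $\C\to\C/\D$.

A subcategory $\C\subseteq\modl\Lambda$ is \emph{functorially finite} if every module has a left and a right $\C$-approximation. In that case the category $\fp\C$ of finitely presented covariant functors is abelian. Its exact sequences are computed pointwise, and its subobjects are the finitely generated subfunctors.

Define Serre subcategories $\clS_\alpha\subseteq\fp\C$ as follows. Let $\clS_{<\alpha}$ be the union of the zero subcategory and all $\clS_\beta$ with $\beta<\alpha$. Then $\clS_\alpha$ consists of the objects having finite length modulo $\clS_{<\alpha}$. The \emph{Krull--Gabriel dimension} $\KG\C$ is the least $\alpha$ with $\clS_\alpha=\fp\C$. If there is none, the dimension is \emph{undefined}, and we write $\KG\C=\infty$. It suffices to test representable functors.

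Call $\C$ \emph{domestic} if there is a number $N$ such that, in each dimension, almost all indecomposables of $\C$ lie in at most $N$ one-parameter families. The problems discussed above are the case $\C=\modl\Lambda$ of the following.

\begin{ques}
Let $\C\subseteq\modl\Lambda$ be functorially finite.
\begin{enumerate}
\item[(A)] Does $\rad_\C^*=0$ imply that $\KG\C$ is defined?
\item[(B)] If $\KG\C$ is defined, is it finite?
\item[(C)] Is the stable rank of $\C$ less than $\omega^\omega$?
\item[(D)] Does $\rad_\C^*=0$ imply that $\C$ is domestic?
\end{enumerate}
\end{ques}

We will need a standard estimate.

\begin{lem}\label{lem:kg}
Let $\D\subseteq\C$ be functorially finite subcategories of $\modl\Lambda$. Then
\[
\KG(\C/\D)\leq\KG\C\leq\KG(\C/\D)+1+\KG\D.
\]
\end{lem}

\begin{proof}
Left $\D$-approximations show that restriction gives an exact functor $\fp\C\to\fp\D$, whose kernel is $\fp(\C/\D)$. The Krull--Gabriel filtration of a Serre subcategory is induced from that of the ambient category. This gives the first inequality.

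Suppose that $\alpha=\KG(\C/\D)$ is defined. We show by induction on $\gamma$ that $F|_\D\in\clS_\gamma$ implies $F\in\clS_{\alpha+1+\gamma}$. In a chain of subobjects of $F$, only a bounded number of factors restrict to functors outside $\clS_{<\gamma}$. The other factors lie in $\clS_{<\alpha+1+\gamma}$. For $\gamma=0$ this holds because they vanish on $\D$, and for $\gamma>0$ it holds by induction. Thus $F$ has finite length modulo $\clS_{<\alpha+1+\gamma}$.
\end{proof}

For a poset $P$, let $kP$ be the additive hull of its incidence category. Here $\Hom(p,q)=k$ if $p\geq q$, and $\Hom(p,q)=0$ otherwise. Products of ideals of $kP$ correspond to compositions of relations on $P$. In particular, $\rad^\omega(p,q)\neq0$ exactly when there are arbitrarily long chains from $p$ to $q$. Finitely generated subfunctors of $\Hom(p,-)$ correspond to finitely generated down-sets below $p$.

\section{The transfinite radical}

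The next lemma lets us bound the radical one layer at a time.

\begin{lem}\label{lem:glue}
Let $\D\subseteq\C$, and let $\beta,\gamma$ be limit ordinals with $\rad_{\C/\D}^\beta=0$ and $\rad_\D^\gamma=0$. Then $\rad_\C^{\beta+\gamma+2}=0$.
\end{lem}

\begin{proof}
For $\delta$ zero or a limit ordinal, put $K_\delta=\rad_\C^{\beta+\delta}$. The first hypothesis gives $K_\delta\subseteq[\D]$. Put $J_0=\rad_\D$, and $J_\delta=\rad_\D^\delta$ for limit $\delta$. We claim that
\[
K_\delta(D,D')\subseteq J_\delta(D,D')\qquad(D,D'\in\D).
\]
This is clear for $\delta=0$, and it passes to suprema of limit ordinals.

Assume the claim for $\delta$, and let $f\in K_\delta^{2n+1}(D,D')$. Using direct sums, write $f=f_1\cdots f_{2n+1}$ with all $f_i\in K_\delta$. Factor each $f_{2i}$ through an object of $\D$. This expresses $f$ as a composite of $n+1$ maps in $\D$. Each of them has one of the $f_{2i+1}$ as a factor, so it lies in $K_\delta$, hence in $J_\delta$. Thus $f\in J_\delta^{n+1}$. Intersecting over $n$ proves the claim for $\delta+\omega$.

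It follows that $K_\gamma$ vanishes between objects of $\D$. In a composite of three maps from $K_\gamma$, the outer two factor through $\D$, so the composite is zero. Hence $\rad_\C^{\beta+\gamma+2}=K_\gamma^3=0$.
\end{proof}

A dense chain of finitely generated subfunctors is the obstruction to Krull--Gabriel dimension. We now give a condition under which such a chain produces maps in the transfinite radical. The limit step uses local stabilization of radical powers as in \cite[Lemma 7]{St}. The \emph{top} of a finitely generated functor $G$ is $G/\rad_\C G$. It has finite length, and it is zero only if $G=0$.

\begin{prop}\label{prop:few}
Let $F\colon\C\to\modl k$ be a $k$-linear functor. Let $(G_q)$ be a strictly increasing chain of finitely generated subfunctors of $F$, indexed by a non-trivial interval of $\mathbb Q$. If the tops of the $G_q$ have bounded length, then $\rad_\C^*\neq0$.
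\end{prop}

\begin{proof}
We use induction on a bound $m$ for these lengths. The case $m=0$ cannot occur.

Suppose first that $G_q\not\subseteq\rad_\C G_r$ for some $q<r$. Choose an element of $G_q$ outside $\rad_\C G_r$, and let $H$ be the subfunctor it generates. For $q\leq s\leq r$ we have $H\subseteq G_s$ and $H\not\subseteq\rad_\C G_s$. So the top of $G_s/H$ has length at most $m-1$, and induction applies in $F/H$.

Otherwise $G_q\subseteq\rad_\C G_r$ for all $q<r$. We show that $G_q\subseteq\rad_\C^\alpha G_r$ for all $\alpha$ and all $q<r$. At a non-limit ordinal, insert finitely many rationals between $q$ and $r$. At a limit ordinal $\alpha$, let $x\in G_r(X)$ generate $G_r$, and fix an object $Y$. Since $\Hom(X,Y)$ is finite dimensional, $\rad_\C^\alpha(X,Y)=\rad_\C^\beta(X,Y)$ for some $\beta<\alpha$. Therefore
\[
G_q(Y)\subseteq\rad_\C^\beta(X,Y)\,x=\rad_\C^\alpha(X,Y)\,x.
\]
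As some $G_q$ with $q<r$ is non-zero, we conclude that $\rad_\C^*\neq0$.
\end{proof}

Thus, in any counterexample to (A), including one of the form $\modl\Lambda$, every dense chain must have tops of unbounded length.

\section{Subcategories defined by trees}

From now on,
\[
\Lambda=k[x,y]/(xy,x^2,y^3).
\]
A \emph{word} is a sequence of letters $R$ and $L$ containing neither $RR$ nor $LLL$. A finite word $C$ of length $n\geq0$ defines a \emph{string module} $M(C)$ with basis $z_0,\dots,z_n$. If the $i$-th letter is $R$, then $xz_{i-1}=z_i$. If it is $L$, then $yz_i=z_{i-1}$. All other products of $x$ or $y$ with basis vectors are zero.

A \emph{band} is a primitive cyclic word $B$. Together with an indecomposable finite dimensional $k[t,t^{-1}]$-module, it defines a \emph{band module}. By the word of this module we mean the periodic word $B^\infty$, infinite in both directions.

An occurrence of a finite word $U$ in $C$ is a \emph{factor occurrence} if the preceding letter is $L$ or absent, and the following letter is $R$ or absent. It gives a projection $M(C)\to M(U)$. It is a \emph{sub occurrence} if the preceding letter is $R$ or absent, and the following letter is $L$ or absent. It then gives an inclusion $M(U)\to M(C)$. A composite
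\[
M(C)\longrightarrow M(U)\longrightarrow M(D)
\]
of such a projection and such an inclusion is a \emph{graph map} with \emph{overlap} $U$.

\begin{prop}[\cite{GP,BR,CB,K1}]\label{prop:maps}
\leavevmode
\begin{enumerate}
\item The indecomposable $\Lambda$-modules are the string modules and the band modules. Different finite words give non-isomorphic modules.
\item The graph maps form a basis of $\Hom(M(C),M(D))$.
\item For arbitrary indecomposables $M,N$, the space $\Hom(M,N)$ is spanned by maps of two kinds.
\begin{enumerate}
\item Composites $M\to M(U)\to N$, where $U$ is a finite subword of the words of both modules. If $M$ is a string module, the first map comes from a factor occurrence. If $N$ is a string module, the second comes from a sub occurrence.
\item Maps induced by $k[t,t^{-1}]$-linear maps, when $M$ and $N$ are band modules for the same band.
\end{enumerate}
\end{enumerate}
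\end{prop}

A graph map translates an interval of basis vectors and kills the others. Distinct graph maps have no non-zero matrix entry in common. A composite of two graph maps is zero or a graph map, and in the latter case its overlap is a subword of the middle word.

Call an occurrence of $LL$ a \emph{double}. Between two consecutive doubles stands a word
\[
\Gamma_i=R(LR)^i,\qquad i\geq0,
\]
which we call a \emph{gap}. A word is said to contain this gap if it contains $LL\,\Gamma_i\,LL$.

Let $\D_0$ consist of the modules annihilated by $y^2$. Its indecomposables are the string modules without doubles and the band modules for $RL$. It is functorially finite, being the module category of a factor algebra. Let $\D_1$ be obtained by adding the string modules with exactly one double.

\begin{lem}\label{lem:ideal}
For $i=0,1$, the space $[\D_i](M(C),M(D))$ is spanned by the graph maps whose overlap has at most $i$ doubles.
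\end{lem}

\begin{proof}
These graph maps factor through $\D_i$. Conversely, a map through $\D_0$ kills $y^2M(C)$. A graph map whose overlap contains a double is non-zero on a basis vector in $y^2M(C)$. It therefore cannot occur in the expansion of a map through $\D_0$. Finally, a map through a string module with one double is a linear combination of composites of graph maps through that module. Their overlaps have at most one double.
\end{proof}

A \emph{marked word} is a finite word together with one of the basis vectors of its module. For marked words, write $C\geq D$ if both of the following hold, with $\varnothing$ denoting the end of a word:
\begin{itemize}
\item reading to the right from the marks, $C\geq D$ lexicographically for $R>\varnothing>L$;
\item reading to the left from the marks, $C\geq D$ lexicographically for $L>\varnothing>R$.
\end{itemize}
Equivalently, the maximal common subword around the marks is a factor occurrence in $C$ and a sub occurrence in $D$. Hence $C\geq D$ exactly when some graph map takes the mark of $C$ to the mark of $D$. This map is unique, and we call it \emph{central}. Composites of central maps are central.

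We identify the nodes of the binary tree with the positive integers, the children of $n$ being $2n$ and $2n+1$. Write $n\preceq m$ if $m$ is $n$ or a descendant of $n$. A \emph{tree} is a set $T$ of nodes, closed under parents, in which every node has a child. Its infinite branches form a closed subset $\partial T$ of the Cantor set, and every closed subset arises in this way. For $n\in T$, let $[n]\subseteq\partial T$ be the set of branches through $n$.

\begin{defn}\label{def:words}
Fix an injective function $h$ from the nodes to the positive odd integers. Put
\[
W_0=LL,\qquad
W_n=LL\;\Gamma_{h(n)}\;W_{\lfloor n/2\rfloor}\;\Gamma_{2n}\;LL\quad(n\geq1),
\]
and for $n\geq 1$ put
\[
X_n=W_nR,\qquad Z_n=RW_n.
\]
Mark each of these words at the left end of its central double $W_0$. For a tree $T$, let $P_T$ be the poset of marked words $X_n,Z_n$ with $n\in T$. Let $\X_T$ be the additive closure of $\D_1$ and the corresponding string modules.
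\end{defn}

We call $\Gamma_{h(n)}$ and $\Gamma_{2n}$ the gaps of the node $n$. The construction has two properties.
\begin{enumerate}
\item[(W1)] The words $X_m$ and $Z_m$ contain precisely the gaps of the nodes $n\preceq m$, each once. The position of a given gap relative to the mark does not depend on $m$.
\item[(W2)] If $m$ is a proper descendant of $n$, then $W_m$ contains $LR\,W_n\,RL$ around its mark. Thus $X_n$ has a sub occurrence, and $Z_n$ a factor occurrence, in both $X_m$ and $Z_m$.
\end{enumerate}
In particular, $X_n>X_m>Z_m>Z_n$ whenever $m$ is a proper descendant of $n$.

\begin{prop}\label{prop:ff}
For every tree $T$, the subcategory $\X_T$ is functorially finite in $\modl\Lambda$. In particular, so is $\D_1=\X_\emptyset$.
\end{prop}

\begin{proof}
Let $M$ be an indecomposable module outside $\X_T$. To obtain a right approximation, it is enough to find finitely many objects of $\X_T$ such that every map from $\X_T$ to $M$ factors through their additive closure.

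Let $\U$ be the set of finite words occurring both in the word of $M$ and in the word of some indecomposable of $\X_T$. We claim that $\U$ is finite. This is obvious if $M$ is a string module. Otherwise the band of $M$ is not $RL$, so its periodic word has doubles. Every sufficiently long subword then contains some gap twice. By (W1), such a subword is not in $\U$.

By Proposition~\ref{prop:maps}, it suffices to consider maps
\[
A\longrightarrow M(U)\longrightarrow M
\]
with $A\in\X_T$ indecomposable and $U\in\U$. If $U$ has at most one double, then $M(U)$ itself belongs to $\X_T$.

Otherwise $A=M(C)$ with $C=X_m$ or $C=Z_m$, and the first map comes from a factor occurrence of $U$. Let $n$ be the deepest node having a gap in $U$. It depends only on $U$, and $n\preceq m$. If $m$ is $n$ or a child of $n$, there are only finitely many possibilities for $A$.

In the remaining case, $m$ is a proper descendant of a child $n'\in T$ of $n$. The occurrence of $U$ contains a gap of $n$ but neither gap of $n'$. It therefore lies inside $W_{n'}$ and avoids the first and last letters of $W_{n'}$. Hence it is also a factor occurrence in $Z_{n'}$. By (W2), the projection $A\to M(U)$ factors through $M(Z_{n'})$. Altogether only finitely many objects have been used.

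For left approximations, replace factor occurrences by sub occurrences and $Z_{n'}$ by $X_{n'}$.
\end{proof}

\begin{lem}\label{lem:quot}
There is an equivalence $\X_T/\D_1\simeq kP_T$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ideal}, a basis of each morphism space in the quotient is given by the graph maps whose overlap has at least two doubles. Such an overlap contains a gap, so the map is central by (W1). Conversely, the overlap of a central map contains $W_1$, which has three doubles.
\end{proof}

It remains to control the part common to all the $\X_T$.

\begin{lem}\label{lem:base}
We have $\rad_{\D_1}^{\omega\cdot5}=0$, and $\KG\D_1$ is finite.
\end{lem}

\begin{proof}
The category $\D_0$ is the module category of the domestic string algebra $k[x,y]/(x,y)^2$. Its Krull--Gabriel dimension is finite by \cite{LPP}.

The separated quiver functor from $\D_0$ to Kronecker modules preserves the radical. Its kernel consists of the maps with image in the radical of the target module \cite[X.2]{ARS}, and so has square zero. For Kronecker modules, a map in $\rad^\omega$ advances strictly in the order preprojective, regular, preinjective. Thus $(\rad^\omega)^3=0$ there, and consequently $\rad_{\D_0}^{\omega\cdot2}=0$.

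Now mark each word with exactly one double at the left end of that double. Reading away from the double, each side is an arbitrary initial segment of $RLRL\cdots$. On either side, these segments form a chain isomorphic to
\[
\Theta=\{\theta_0>\theta_1>\theta_2>\cdots>\theta_2'>\theta_1'>\theta_0'\}.
\]
Lemma~\ref{lem:ideal} gives $\D_1/\D_0\simeq k(\Theta\times\Theta)$. Between two elements of $\Theta\times\Theta$ there are arbitrarily long chains only if some coordinate passes from the upper half of $\Theta$ to the lower half. Each coordinate can do this once. Hence $(\rad_{\D_1/\D_0}^\omega)^3=0$. Lemma~\ref{lem:glue}, with $\beta=\gamma=\omega\cdot2$, proves the first assertion.

For the second, consider finitely generated down-sets in $\Theta\times\Theta$. A subquotient supported in a single row or column belongs to $\clS_1$, since its lattice of subobjects is a chain with at most one infinite step modulo finite intervals. Filtering by the coordinates gives the same conclusion for a subquotient supported in finitely many rows and columns.

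If a down-set contains some $(\theta_i,\theta_j)$, its complement lies in finitely many rows and columns. If a finitely generated down-set contains no such point, it lies in finitely many rows and columns itself. Each representable functor thus has length at most one modulo $\clS_1$. So $\KG(\D_1/\D_0)\leq2$, and Lemma~\ref{lem:kg} applies.
\end{proof}

\section{Krull--Gabriel dimension}

In this section we take
\[
h(n)=2n+1.
\]
Compare the words $W_{2n}$ and $W_{2n+1}$. They agree on $W_n$, and on each side the next gap is shorter in $W_{2n}$. At the first disagreement on either side, $W_{2n}$ therefore has the letter $L$ and $W_{2n+1}$ has the letter $R$. So $W_{2n}$ is larger on the left and smaller on the right.

It follows that words belonging to incomparable nodes are incomparable. The order on $P_T$ consists precisely of the relations
\begin{equation}\label{eq:order}
\begin{aligned}
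X_n&\geq X_m \ \text{ and }\ Z_m\geq Z_n &&\text{if } n\preceq m,\\
X_n&>Z_m &&\text{if $n$ and $m$ are comparable.}
\end{aligned}
\end{equation}

The \emph{rank} of a non-empty countable compact metrizable space will mean the largest Cantor--Bendixson rank of one of its points. Every countable ordinal $\alpha$ is the rank of a closed subset of the Cantor set, for instance of a copy of $\omega^\alpha+1$.

\begin{thm}\label{thm:main}
For every tree $T$, the functorially finite subcategory $\X_T$ is domestic and satisfies $\rad_{\X_T}^{\omega\cdot8}=0$. Moreover:
\begin{enumerate}
\item If $\partial T$ is uncountable, then $\KG\X_T$ is undefined.
\item If $\partial T$ is countable of infinite rank $\alpha$, then $\alpha\leq\KG\X_T<\alpha+\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
There are finitely many string modules of each dimension, and the only band occurring in $\X_T$ is $RL$. Thus $\X_T$ is domestic.

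By \eqref{eq:order}, an interval of $P_T$ can be infinite only if it runs from some $X_n$ to some $Z_m$. Hence $(\rad_{kP_T}^\omega)^2=0$. Lemmas~\ref{lem:quot}, \ref{lem:base} and~\ref{lem:glue} give $\rad_{\X_T}^{\omega\cdot7+2}=0$.

We next compute $\KG kP_T$. The functors $\Hom(Z_n,-)$ have finite length. To a finitely generated down-set $\Delta$ below $X_n$, assign the clopen set
\[
O(\Delta)=\bigcup_{X_m\in\Delta}[m]\subseteq[n].
\]
Every clopen subset of $[n]$ is obtained in this way. If a node $m\in T$ is deeper than all generators of $\Delta$, then \eqref{eq:order} gives
\[
X_m\in\Delta\iff [m]\subseteq O(\Delta)\iff Z_m\in\Delta.
\]
So $O$ preserves unions and intersections. Also, two such down-sets differ by a finite set exactly when they have the same image under $O$. The lattice of subobjects of $\Hom(X_n,-)$ modulo $\clS_0$ is therefore the Boolean algebra of clopen subsets of $[n]$.

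In a Boolean algebra, collapsing the intervals of finite length means factoring out the ideal generated by the atoms. For an algebra of clopen sets, this is passage to the Cantor--Bendixson derivative. At limit stages one obtains the intersection of the earlier derivatives, by compactness. Thus the later steps of the Krull--Gabriel filtration follow the Cantor--Bendixson filtration of $[n]$.

If $\partial T$ is uncountable, it has a non-empty perfect kernel, and $\KG kP_T=\infty$. If it is countable of rank $\alpha$, then $\KG kP_T=1+\alpha$, which equals $\alpha$ when $\alpha$ is infinite. Both assertions now follow from Lemmas~\ref{lem:kg}, \ref{lem:quot} and~\ref{lem:base}.
\end{proof}

\begin{cor}
Questions {\rm(A)} and {\rm(B)} have negative answers. Among functorially finite subcategories, neither domesticity nor the condition $\rad^{\omega\cdot8}=0$ gives any countable bound on the Krull--Gabriel dimension.
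\end{cor}

\begin{rem}
For the full binary tree, a dense chain can be written down. Identify the nodes with the dyadic subintervals of $[0,1]$. For a dyadic rational $q$, let $G_q\subseteq\Hom(X_1,-)$ be generated by the central maps $X_1\to X_n$ for which the interval of $n$ lies in $[0,q]$. The maximal such intervals give a minimal set of generators. Their number is the number of ones in the binary expansion of $q$. It is unbounded on every interval, in agreement with Proposition~\ref{prop:few}.
\end{rem}

\section{Stable rank}

We now reverse the order of the left gaps at each branching. Let $n^*$ be the sibling of $n$, with $1^*=1$, and take
\[
h(n)=2n^*+1.
\]
Then $W_{2n+1}$ is larger than $W_{2n}$ on both sides. Hence $P_T$ is a chain. For a node with two children in $T$, it contains
\[
X_n>X_{2n+1}>\cdots>Z_{2n+1}>X_{2n}>\cdots>Z_{2n}>Z_n,
\]
where the dots stand for the words of the descendants of the respective child.

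\begin{thm}\label{thm:rank}
With this choice of $h$, let $\partial T$ be countable of rank $\alpha$. Then
\[
\rad_{\X_T}^*=0\qquad\text{and}\qquad\rad_{\X_T}^{\omega\cdot(1+\alpha)}\neq0.
\]
In particular, the stable ranks of functorially finite subcategories of $\modl\Lambda$ exceed every countable ordinal, and Question {\rm(C)} has a negative answer.
\end{thm}

\begin{proof}
Consider a cut of $P_T$ which is not adjacent to any element. It lies between $X_1$ and $Z_1$. Whenever it lies between $X_n$ and $Z_n$, it lies between $X_m$ and $Z_m$ for exactly one child $m$ of $n$. It thus determines a branch of $T$, and that branch determines the cut. So $P_T$ has only countably many cuts and contains no copy of $\mathbb Q$.

A non-zero idempotent ideal inside $\rad_{kP_T}$ would give a non-empty relation, contained in $>$, in which one can always interpolate. Repeated interpolation would give a copy of $\mathbb Q$. Hence $\rad_{kP_T}^*=0$. Lemmas~\ref{lem:quot}, \ref{lem:base} and~\ref{lem:glue} yield $\rad_{\X_T}^*=0$.

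Let $f_n\colon M(X_n)\to M(Z_n)$ be the central map. We show by induction on $\beta$ that
\[
f_n\in\rad_{\X_T}^{\omega\cdot(1+\beta)}
\]
whenever $[n]$ has a point of Cantor--Bendixson rank at least $\beta$. For $\beta=0$, a branch through $n$ gives arbitrarily long factorizations of $f_n$ into non-invertible central maps. The limit step follows by taking an intersection.

Suppose that $[n]$ has a point of rank at least $\beta+1$. Then it has infinitely many points of rank at least $\beta$. For every $r$, we can choose pairwise incomparable descendants $n_1,\dots,n_r$ of $n$ such that each $[n_i]$ contains one of these points. The intervals from $X_{n_i}$ to $Z_{n_i}$ are disjoint in the chain $P_T$. Thus $f_n$ is a composite of central maps among which all the $f_{n_i}$ occur. It follows that
\[
f_n\in\bigcap_{r\geq 1}\bigl(\rad_{\X_T}^{\omega\cdot(1+\beta)}\bigr)^r
=\rad_{\X_T}^{\omega\cdot(1+\beta+1)}.
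\]
Taking $n=1$ and $\beta=\alpha$ completes the proof.
\end{proof}

\section{A non-domestic example}

We finish with Question (D). For $g\geq0$, let $B_g$ be the band $\Gamma_gLL$. Let $\N_1$ be the additive closure of $\D_1$ and the string modules of all finite subwords of the words $B_g^\infty$. Let $\N$ be obtained from $\N_1$ by adding the band modules for all the $B_g$.

\begin{thm}\label{thm:nondom}
The subcategory $\N$ is functorially finite and not domestic, and $\rad_\N^{\omega\cdot10}=0$.
\end{thm}

\begin{proof}
The band $B_g$ contributes a one-parameter family in every dimension divisible by $2g+3$. These families are distinct for distinct $g$, so $\N$ is not domestic.

Let $M$ be an indecomposable module outside $\N$. If $M$ is a band module, its word contains two different gaps, whereas no word of $\N$ does. So, whether $M$ is a string or a band module, only finitely many finite words $U$ occur both in its word and in a word of $\N$. All the modules $M(U)$ belong to $\N$. By Proposition~\ref{prop:maps}, every map between $M$ and an object of $\N$ factors through their additive closure. Hence $\N$ is functorially finite.

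By the same proposition, $\N/\N_1$ is the image of a full and dense functor from a direct sum of copies of $\modl k[t,t^{-1}]$. For any two objects of the latter category, $\rad^n$ vanishes between them for large $n$. Radical maps in $\N/\N_1$ lift to radical maps, so $\rad_{\N/\N_1}^\omega=0$.

Next consider $\N_1/\D_1$. Each of its indecomposables is given by an interval in a unique word $B_g^\infty$, and the interval is determined up to translation by a period. By Lemma~\ref{lem:ideal}, the graph maps whose overlap contains a gap form a basis. This basis is closed under composition up to zero, so each finite power of the radical, and hence $\rad^\omega$, is spanned by a subset of it.

A basis map is realized by two overlapping intervals in one word $B_g^\infty$. A factorization into basis maps places all intermediate words as intervals in that same word. Call a right endpoint \emph{high} if the next letter of $B_g^\infty$ is $L$, and \emph{low} otherwise. Along a graph map, a right endpoint can do only three things:
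\begin{itemize}
\item stay high and move weakly to the right;
\item stay low and move weakly to the left;
\item change from high to low.
\end{itemize}
The mirror statement holds for left endpoints. A non-invertible basis map moves at least one endpoint. Thus a basis map which changes the kind of neither endpoint has only factorizations of bounded length, and does not lie in $\rad^\omega$. Since each endpoint can change kind at most once, $(\rad_{\N_1/\D_1}^\omega)^3=0$.

Lemmas~\ref{lem:base} and~\ref{lem:glue} now give $\rad_{\N_1}^{\omega\cdot8}=0$. One more application of Lemma~\ref{lem:glue} gives $\rad_\N^{\omega\cdot9+2}=0$.
\end{proof}

\end{document}
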